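\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A sharp thin-shell inequality for subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension, we prove that the cross-polytope is the only maximizer of
the variance of $|x|^2$ among isotropic unit balls of subspaces of $L_1$.
Equivalently, if an isotropic vector $Y$ in $\R^n$ has density proportional to
$e^{-\|x\|}$ and the norm embeds isometrically in $L_1$, then
$\Var|Y|^2\le 5n$, with equality only for $\ell_1^n$. The same constant serves
for all quadratic forms, in place of the constant $8$ known for general
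log-concave vectors. For arbitrary symmetric convex bodies of dimension at
least three the extremal problem is left open.
\end{abstract}

\maketitle

\section{Introduction}

Most of the mass of an isotropic log-concave distribution in $\R^n$ lies near
the sphere of radius $\sqrt n$. (Isotropic means that the mean is zero and the
covariance matrix is the identity.) The thin-shell problem, which originates
in the papers of Anttila, Ball and Perissinaki \cite{ABP} and of Bobkov and
Koldobsky \cite{BoK}, asks how large $\Var|X|^2$ can be for a vector $X$ with
such a distribution.

In 2025, Klartag and Lehec \cite{KL} obtained the bound $Cn$. Chen and Klartag
\cite{CK} then showed that the best constant is $C=8$. For the uniform
distribution on a convex body they proved that
\begin{equation}\label{simplex}
\Var|X|^2\le \frac{4n(n+1)^2}{(n+3)(n+4)} .
\end{equation}
Letwin \cite{Le} extended the first result to $\Var(MX,X)\le 8\tr M^2$ for all
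symmetric matrices $M$; see also Bizeul \cite{Bi}. Equality in these results
is attained by one-sided exponential laws and by simplices, which are not
symmetric. Thus they do not tell us the extremal unit ball of a normed space.

We solve this extremal problem for the spaces which embed isometrically in
$L_1$. If $X$ is isotropic and uniform on the unit ball of such a space, then
\begin{equation}\label{cross}
\Var|X|^2\le \frac{n(n^2+5n+10)}{(n+3)(n+4)},
\end{equation}
and equality holds only for the cross-polytope. For large $n$ this is a quarter
of the bound \eqref{simplex}. We deduce \eqref{cross} from the sharp inequality
$\Var(MY,Y)\le5\tr M^2$ for the density proportional to $e^{-\|x\|}$. The
bodies in question are the polars of zonoids \cite{Bo}. They include the
central sections, of any dimension, of the unit balls of $\ell_p^N$ with
$1\le p\le2$, and all symmetric convex bodies in the plane. As far as we know,
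\eqref{simplex} was the best published bound for this class.

We expect \eqref{cross} to hold for all symmetric convex bodies, but we do not
prove this for $n\ge3$.

The outer scheme of the proof is that of \cite{CK}. One combines the
$H^{-1}$-inequality of Klartag \cite{K1} and Barthe and Klartag \cite{BaK} with
an estimate for the second moment of a Stein kernel. The kernel used in
\cite{CK} comes from a Monge--Amp\`ere equation (see \cite{K2,F}). Ours is
explicit, and it is defined on the space of $n\times3$ matrices. The rotations
of $\R^3$ act on this space, and they are responsible for the constant $5$.

\section{The idea of the proof}

The density $\frac12e^{-|t|}$ is the density of the first coordinate of a vector
$a\in\R^3$ whose density is proportional to $e^{-|a|}/|a|$. We find an analogue
of this fact for an even convex potential $V$ on $\R^n$. The vector $a$ becomes
an $n\times 3$ matrix, and $1/|a|$ becomes a positive definite matrix $H$ which
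depends linearly on $V$. The matrix $\tau=H^{-1}$ is a Stein kernel.

For an isotropic vector, the $H^{-1}$-inequality bounds $\Var|Y|^2$ by four
times the second moment of $\tau$ conditioned on the first column. We show that
the total variance of the entries of $\tau$ is at most $n/2$, and that
conditioning divides it by at least two. The outcome is $4(n+n/4)=5n$.

Let $A=(a_{i\alpha})$ be a real $n\times3$ matrix with columns $a_1,a_2,a_3$,
and put $\p_{i\alpha}=\p/\p a_{i\alpha}$. Latin indices run from $1$ to $n$ and
Greek indices from $1$ to $3$. Repeated indices are summed unless the range of
summation is shown. We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean
scalar product and norm, both of vectors and of matrices. A smooth function is
\emph{tempered} if it and each of its derivatives grow at most polynomially. A
function of $A$ is \emph{invariant} if it is unchanged by $A\mapsto AO$,
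$O\in O(3)$.

Let $\sigma$ be the uniform probability measure on $S^2$. For a function $f$ on
$\R^n$ define the invariant functions
$$
\bar f(A)=\int_{S^2}f(A\theta)\,d\sigma(\theta),\qquad
H_f=\overline{\nabla^2f},\qquad W_f=\overline{f+(x,\nabla f)} .
$$

\begin{lemma}\label{basic}
Let $f$ be smooth and even. Then $\p_{k\alpha}(H_f)_{ij}$ and
$\p_{k\alpha}\p_{l\beta}(H_f)_{ij}$ are symmetric in the Latin indices, and
$\p_{k\alpha}\p_{l\beta}\bar f$ is symmetric in $\alpha,\beta$. Moreover,
$$
\p_{i\alpha}W_f=(H_f)_{ij}\,a_{j\alpha},\qquad W_f(x,0,0)=f(x).
$$
\end{lemma}

\begin{proof}
Under the integral sign $\p_{k\alpha}$ acts as $\theta_\alpha\,\p/\p x_k$. This
gives the symmetries. Put $\varphi(\theta)=(\p_if)(A\theta)$ for
$\theta\in\R^3$. The spherical Laplacian of $\theta_\alpha$ is
$-2\theta_\alpha$, so Green's formula on $S^2$ gives
$$
\int_{S^2}\big(\p_\alpha\varphi-\theta_\alpha(\theta,\nabla\varphi)\big)\,d\sigma
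=2\int_{S^2}\theta_\alpha\varphi\,d\sigma .
$$
Hence $\p_{i\alpha}W_f=\int\theta_\alpha(2\varphi+(\theta,\nabla\varphi))\,d\sigma
=\int\p_\alpha\varphi\,d\sigma=(H_f)_{ij}a_{j\alpha}$. Finally, $\theta_1$ is
uniform on $[-1,1]$, so
$W_f(x,0,0)=\frac12\int_{-1}^1(tf(tx))'\,dt=f(x)$.
\end{proof}

Call an even, convex, tempered function $V$ \emph{regular} if, for some
$c,C>0$,
$$
V(x)\ge c|x|-C,\qquad H_V(A)\ge c(1+|A|)^{-1}I .
$$
For such a function put
$$
H=H_V,\qquad W=W_V,\qquad \tau=H^{-1},\qquad \rho=e^{-W}\det H .
$$
Then $H$, $W$ and $\tau$ are tempered. Since $(x,\nabla V)\ge0$, we have
$W\ge c'|A|-C$ with $c'>0$. So tempered functions can be integrated by parts
against $\rho$.

The first symmetry in Lemma \ref{basic} gives
$$
\p_{i\alpha}(\tau_{ij}\det H)
=\det H\,(\tau_{kl}\tau_{ij}-\tau_{ik}\tau_{lj})\,\p_{i\alpha}H_{kl}=0 .
$$
Together with the formula for $\p_{i\alpha}W$, this yields the Stein identity
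\begin{equation}\label{stein}
\p_{i\alpha}(\rho\,\tau_{ij})=-\rho\,a_{j\alpha}
\qquad\text{for all } j,\alpha .
\end{equation}

Let $\mu$ and $\nu$ be the probability measures with densities proportional to
$e^{-V}$ and $\rho$. Let $\Sigma$ be the covariance matrix of $\mu$. In this
section and the next, $\E$ means integration with respect to $\nu$. Define
$$
Lu=\tau_{ij}\,\p_{i\alpha}\p_{j\alpha}u-a_{i\alpha}\p_{i\alpha}u,\qquad
\Gamma(F,u)=\tau_{ij}\,\p_{i\alpha}F\,\p_{j\alpha}u,\qquad
\Gamma(u)=\Gamma(u,u).
$$
By \eqref{stein}, $\E\,FLu=-\E\,\Gamma(F,u)$ for tempered $F$ and $u$. The
action of $O(3)$ preserves $\nu$ and commutes with $L$. In particular,
\begin{equation}\label{avg}
\E\,f(a_1)F=\E\,\bar fF\qquad\text{if $F$ is invariant.}
\end{equation}

\begin{proposition}\label{lift}
Let $V$ be regular. Then
\begin{equation}\label{fiber}
\int_{\R^{2n}}\rho(x,a_2,a_3)\,da_2\,da_3=(2\pi)^ne^{-V(x)},
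\end{equation}
so $a_1$ has distribution $\mu$. Also $\E\tau=\Sigma$, and every even tempered
function $f$ satisfies
\begin{equation}\label{isom}
\Var_\mu f=\Var_\nu\bar f+\E\,\Gamma(\bar f).
\end{equation}
\end{proposition}

\begin{proof}
Fix $a_1=x$ and an even tempered $f$. Put $A_t=(x,ta_2,ta_3)$ and
$$
\eta_\alpha=\int_0^1tH_f(A_t)a_\alpha\,dt,\qquad \alpha=2,3 .
$$
By Lemma \ref{basic},
\begin{align*}
\sum_{\alpha=2}^3\p_{i\alpha}\eta_{j\alpha}
&=\int_0^1\frac d{dt}\big(t^2(H_f)_{ij}(A_t)\big)\,dt=(H_f)_{ij}(A),\\
\sum_{\alpha=2}^3(a_\alpha,\eta_\alpha)
&=\int_0^1\frac d{dt}W_f(A_t)\,dt=W_f(A)-f(x).
\end{align*}
Multiply \eqref{stein} by $\eta_{j\alpha}$, sum over $j$ and over $\alpha=2,3$,
and integrate by parts in $a_2,a_3$. We get
\begin{equation}\label{linear}
\int\big(W_f-\tr(\tau H_f)\big)\rho\,da_2\,da_3=f(x)\int\rho\,da_2\,da_3 .
\end{equation}

Take $f=V-|x|^2/2$ and $V_s=|x|^2/2+sf$, $0\le s\le1$. These potentials are
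regular, uniformly in $s$. Let $J(s)$ be the left side of \eqref{fiber} for
$V_s$. Differentiating under the integral and using \eqref{linear} for $V_s$,
we find $J'(s)=-f(x)J(s)$. For $s=0$ we have $H=I$ and $W=|A|^2/2$, so
$J(0)=(2\pi)^ne^{-|x|^2/2}$. This proves \eqref{fiber}. Now \eqref{stein} with
$\alpha=1$ gives $\E\tau_{kj}=\E\,a_{k1}a_{j1}=\Sigma_{kj}$.

Return to a general $f$. The definition of $L$ shows that
$W_f-\tr(\tau H_f)=\bar f-L\bar f$. So, by \eqref{linear} and \eqref{avg},
$$
\int f^2\,d\mu=\E\,f(a_1)(\bar f-L\bar f)=\E\,\bar f(\bar f-L\bar f)
=\E\bar f^{\,2}+\E\,\Gamma(\bar f).
$$
Since $\E\bar f=\int f\,d\mu$, this is \eqref{isom}.
\end{proof}

The construction has relatives in other subjects. For $V=\sum|(x,w_j)|$, the
matrix $H$ is the one which defines a toric hyperk\"ahler cone \cite{PP,BD}.
Volumes associated with such cones were computed by localization in
\cite{Y,GHP}. Formula \eqref{fiber} is of Duistermaat--Heckman type \cite{DH},
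and it is also a form of Parisi--Sourlas dimensional reduction, as used in
\cite{BI}. A different determinantal formula involving three-dimensional
subspaces is the main tool of Lin, Liu and Xiong \cite{LLX} in their solution
of the generalized Busemann--Petty problem. No result of these papers is needed
below.

\section{Estimates for the kernel}

Put $\dot H=a_{k\alpha}\p_{k\alpha}H$ and
$S=\tau_{kl}\,\p_{k\alpha}\p_{l\alpha}H$. We call a regular potential
\emph{admissible} if, in the sense of symmetric matrices,
\begin{equation}\label{adm}
H+\dot H\ge0,\qquad S\le0 .
\end{equation}
The embedding in $L_1$ will enter through the next lemma.

\begin{lemma}\label{ridge}
Let $V$ be a finite sum of functions $\int_{S^{n-1}}v((x,w))\,dm(w)$. Suppose
that the measures $m$ are finite and non-negative, and that their supports
together span $\R^n$. Suppose that each $v$ is even and tempered, and that
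$v''$ is positive and non-increasing on $[0,\infty)$. Then $V$ is admissible.
\end{lemma}

\begin{proof}
For $f(x)=v((x,w))$ put $b=A^Tw\in\R^3$. Since $(b,\theta)$ is uniform on
$[-|b|,|b|]$,
\begin{equation}\label{ridgeH}
W_f=v(|b|),\qquad H_f=h(b)\,ww^T,\qquad h(b)=\frac{v'(|b|)}{|b|}.
\end{equation}
We have $v(t)\ge c|t|-C$ and $h(b)\ge c/(1+|b|)$, so $V$ is regular. Further,
$$
h+(b,\nabla h)=v''(|b|)\ge0,\qquad \Delta h=\frac{v'''(|b|)}{|b|}\le0 .
$$
The contribution of $f$ to $H+\dot H$ is $v''(|b|)ww^T$, and its contribution
to $S$ is $(\tau w,w)\,\Delta h(b)\,ww^T$. Integration in $w$ gives \eqref{adm}.
\end{proof}

In the rest of this section $V$ is admissible. Differentiating $\tau=H^{-1}$
twice, we obtain
\begin{equation}\label{Ltau}
L\tau=2B+\tau(\dot H-S)\tau\ \ge\ 2B-\tau,\qquad
B=\tau_{kl}\;\tau(\p_{k\beta}H)\tau(\p_{l\beta}H)\tau .
\end{equation}

Bochner's formula alone would give the following inequality with an extra
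factor $2$. We remove this factor by using invariance. The argument is a real
version of Lichnerowicz's improved eigenvalue bound for K\"ahler manifolds; its
counterpart for moment measures is in \cite{K2}.

\begin{lemma}\label{poinc}
Every invariant tempered function $F$ satisfies $\Var_\nu F\le\E\,\Gamma(F)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{gap}
\E(Lu)^2\ge\E\,\Gamma(u)
\end{equation}
for every invariant $u\in C_c^\infty$. Let $\xi_\alpha\in\R^n$ have coordinates
$\xi_{i\alpha}=\tau_{ij}\p_{j\alpha}u$, so that
$\Gamma(u)=(H\xi_\alpha,\xi_\alpha)$. Define the $n\times n$ matrices
$$
P_{\alpha\beta}=(\p_{j\beta}\xi_{i\alpha})_{i,j},\qquad
G_{\alpha\beta}=\xi_{k\alpha}\,\tau\,\p_{k\beta}H,\qquad
p=P_{\alpha\alpha},\qquad g=G_{\alpha\alpha}.
$$
A linear change of variables in $\R^n$ preserves $L$, $\Gamma$ and \eqref{adm},
and it conjugates all these matrices by the same matrix. So in pointwise
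calculations we may assume that $H=I$ at the given point. Then, by Lemma
\ref{basic}, each $G_{\alpha\beta}$ is symmetric and
$P_{\alpha\beta}=U_{\alpha\beta}-G_{\alpha\beta}$, where
$U_{\alpha\beta}=(\p_{i\alpha}\p_{j\beta}u)_{i,j}=U_{\beta\alpha}^T$. Hence $p$,
$g$ and $P_{\alpha\beta}+P_{\beta\alpha}$ are symmetric, and
\begin{equation}\label{trace}
\sum_{\alpha,\beta}|P_{\alpha\beta}|^2
\ge\frac14\sum_{\alpha,\beta}|P_{\alpha\beta}+P_{\beta\alpha}|^2
\ge\frac13\tr p^2 .
\end{equation}

We estimate $\E(Lu)^2$ in two ways. At a point where $H=I$, the product rule
gives
\begin{align*}
\tfrac12L\Gamma(u)&=\tfrac12((L\tau)\xi_\alpha,\xi_\alpha)
+(U_{\alpha\beta},U_{\alpha\beta})-2(G_{\alpha\beta},U_{\alpha\beta})
+\xi_{i\alpha}L\p_{i\alpha}u,\\
\Gamma(u,Lu)&=\xi_{i\alpha}L\p_{i\alpha}u-(g,U_{\beta\beta})-\Gamma(u).
\end{align*}
By \eqref{Ltau}, the first term on the right of the first line is at least
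$(G_{\alpha\beta},G_{\alpha\beta})-\frac12\Gamma(u)$. Since
$U_{\beta\beta}=p+g$, we get
$$
\tfrac12L\Gamma(u)-\Gamma(u,Lu)\ge
\sum_{\alpha,\beta}|P_{\alpha\beta}|^2+\tr(pg)+\tr g^2+\tfrac12\Gamma(u).
$$
Use \eqref{trace} and integrate. This gives the first estimate,
\begin{equation}\label{first}
\E(Lu)^2\ge\E\big[\tfrac13\tr p^2+\tr(pg)+\tr g^2+\tfrac12\Gamma(u)\big].
\end{equation}

For the second estimate put
$$
D_{\alpha\beta}=\rho^{-1}\p_{i\beta}(\rho\,\xi_{i\alpha})
=\tau_{ij}\,\p_{i\beta}\p_{j\alpha}u-a_{j\beta}\p_{j\alpha}u ,
$$
where we used \eqref{stein}. Then $D_{\alpha\alpha}=Lu$. The invariance of $u$
implies $a_{j\beta}\p_{j\alpha}u=a_{j\alpha}\p_{j\beta}u$, so
$D_{\alpha\beta}=D_{\beta\alpha}$. Therefore
\begin{equation}\label{three}
(Lu)^2=D_{\alpha\alpha}D_{\beta\beta}+D_{\alpha\beta}D_{\alpha\beta}
-D_{\alpha\beta}D_{\beta\alpha}.
\end{equation}
Two integrations by parts give
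\begin{align*}
\E\,D_{\alpha\gamma}D_{\beta\delta}
&=\E\big[\tr(P_{\alpha\delta}P_{\beta\gamma})
-\xi_{i\alpha}\xi_{j\beta}\,\p_{i\gamma}\p_{j\delta}\log\rho\big]\\
&=\E\big[\tr(P_{\alpha\delta}P_{\beta\gamma})
+\tr(G_{\alpha\gamma}G_{\beta\delta})
+(Z_{\gamma\delta}\,\xi_\beta,\xi_\alpha)\big],
\end{align*}
where $(Z_{\gamma\delta})_{ij}=\p_{i\gamma}\p_{j\delta}W
-\tr(\tau\,\p_{i\gamma}\p_{j\delta}H)$. By Lemma \ref{basic} and \eqref{adm},
$$
Z_{\gamma\delta}=Z_{\delta\gamma},\qquad Z_{\gamma\gamma}=3H+\dot H-S\ge2H .
$$
Thus the $Z$-terms of the first and third products in \eqref{three} cancel, and
\begin{multline*}
\E(Lu)^2=\E\big[\tr\big(P_{\alpha\beta}(P_{\alpha\beta}+P_{\beta\alpha})\big)
-\tr p^2+\tr g^2\\
+\tr\big(G_{\alpha\beta}(G_{\alpha\beta}-G_{\beta\alpha})\big)
+(Z_{\beta\beta}\,\xi_\alpha,\xi_\alpha)\big].
\end{multline*}
At a point where $H=I$, the first term equals
$\frac12\sum|P_{\alpha\beta}+P_{\beta\alpha}|^2$, which is at least
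$\frac23\tr p^2$ by \eqref{trace}. The fourth term equals
$\frac12\sum|G_{\alpha\beta}-G_{\beta\alpha}|^2\ge0$. Hence
\begin{equation}\label{second}
\E(Lu)^2\ge\E\big[-\tfrac13\tr p^2+\tr g^2+2\Gamma(u)\big].
\end{equation}
Adding twice \eqref{first} to \eqref{second}, we obtain
$$
3\,\E(Lu)^2\ge\E\big[\tfrac13\tr\big((p+3g)^2\big)+3\Gamma(u)\big]
\ge3\,\E\,\Gamma(u).
$$
This proves \eqref{gap}.

Next, the functions $Lu$ with invariant $u\in C_c^\infty$ are dense among the
invariant functions of mean zero in $L_2(\nu)$. Indeed, let an invariant
$\varphi\in L_2(\nu)$ be orthogonal to all of them. Averaging over $O(3)$ shows
that $\varphi$ is orthogonal to $Lu$ for every $u\in C_c^\infty$. By elliptic
regularity, $\varphi$ is smooth and $L\varphi=0$. Take $\chi\in C_c^\infty$
equal to $1$ near the origin, and put $\chi_r(A)=\chi(A/r)$. Since
$\tau\le c^{-1}(1+|A|)I$,
$$
\E\,\Gamma(\chi_r\varphi)=\E\,\varphi^2\Gamma(\chi_r)
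\le C(1+r)r^{-2}\,\E\varphi^2\longrightarrow0\qquad(r\to\infty).
$$
So $\varphi$ is constant, which proves the density.

By \eqref{gap},
$|\E\,FLu|^2=|\E\,\Gamma(F,u)|^2\le\E\,\Gamma(F)\cdot\E(Lu)^2$. Letting $Lu$
tend to $F-\E F$ finishes the proof.
\end{proof}

The next calculation follows the one made in \cite{CK} for moment measures. The
coefficient $2$ in \eqref{Ltau} replaces the coefficient $1$ of that paper. We
keep the remainder
$$
R=\tau_{kl}\,(Q_{k\alpha},Q_{l\alpha}),\qquad
Q_{k\alpha}=\tau^{1/2}\big(\tau\,\p_{k\alpha}H-(\p_{k\alpha}H)\,\tau\big)\tau^{1/2},
$$
because it will determine the case of equality. Note that $R\ge0$, and that
$R=0$ exactly when $H$ commutes with all its first derivatives.

\begin{lemma}\label{kernel}
We have $2\,\E|\tau-\Sigma|^2\le|\Sigma|^2-\E R$.
\end{lemma}

\begin{proof}
At a given point choose orthonormal coordinates in which $\tau$ is diagonal,
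with entries $\lambda_i$. Put
$$
c_{ij}=c_{ji}=\lambda_i\lambda_j\sum_{k,\alpha}\lambda_k(\p_{k\alpha}H_{ij})^2
\qquad\text{(no summation in $i,j$).}
$$
Then
$$
\sum_{i,j}\Gamma(\tau_{ij})=\sum_{i,j}\lambda_i\lambda_jc_{ij},\quad
2\tr(\tau B)=\sum_{i,j}(\lambda_i^2+\lambda_j^2)c_{ij},\quad
R=\sum_{i,j}(\lambda_i-\lambda_j)^2c_{ij}.
$$
By \eqref{Ltau},
$$
\tfrac12L|\tau|^2=\tr(\tau L\tau)+\sum_{i,j}\Gamma(\tau_{ij})
\ge3\sum_{i,j}\Gamma(\tau_{ij})+R-|\tau|^2 .
$$
The left side has mean zero. The entries of $\tau$ are invariant and
$\E\tau=\Sigma$, so Lemma \ref{poinc} gives
$\E|\tau|^2\ge3\,\E|\tau-\Sigma|^2+\E R$. It remains to substitute
$\E|\tau|^2=|\Sigma|^2+\E|\tau-\Sigma|^2$.
\end{proof}

\begin{proposition}\label{main}
If $V$ is admissible and $M$ is a symmetric orthogonal matrix, then
$$
\Var_\mu(Mx,x)\le5|\Sigma|^2-\E R .
$$
\end{proposition}

\begin{proof}
We use the duality argument behind the $H^{-1}$-inequality \cite{K1,BaK}. Put
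$\Lambda u=\Delta u-(\nabla V,\nabla u)$. Let $u\in C_c^\infty(\R^n)$ be even,
and put $f=M\nabla^2u$ and $f_0=\int f\,d\mu$. Integration by parts and the
convexity of $V$ give
\begin{equation}\label{boch}
\int(\Lambda u)^2d\mu
=\int\big(|\nabla^2u|^2+(\nabla^2V\,\nabla u,\nabla u)\big)\,d\mu
\ge|f_0|^2+\int|f-f_0|^2d\mu .
\end{equation}
The entries of $f$ are even, so \eqref{isom} and Lemma \ref{poinc} imply
\begin{equation}\label{half}
\E|\bar f-f_0|^2\le\frac12\int|f-f_0|^2d\mu .
\end{equation}
By \eqref{stein} with $\alpha=1$ and by \eqref{avg},
\begin{align*}
-\frac12\int(Mx,x)\,\Lambda u\,d\mu&=\int(x,M\nabla u)\,d\mu
=\E\tr\big(\tau f(a_1)\big)\\
&=\tr(\Sigma f_0)+\E\tr\big((\tau-\Sigma)(\bar f-f_0)\big).
\end{align*}
The Cauchy--Schwarz inequality, \eqref{half} and \eqref{boch} now give
$$
\Big(\int(Mx,x)\,\Lambda u\,d\mu\Big)^2
\le\big(4|\Sigma|^2+2\,\E|\tau-\Sigma|^2\big)\int(\Lambda u)^2d\mu .
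$$
The functions $\Lambda u$ are dense among the even functions of mean zero in
$L_2(\mu)$. The proof is the same as in Lemma \ref{poinc}, with the group
$\{\pm I\}$ in place of $O(3)$. Hence
$\Var_\mu(Mx,x)\le4|\Sigma|^2+2\,\E|\tau-\Sigma|^2$, and Lemma \ref{kernel}
applies.
\end{proof}

\section{Subspaces of $L_1$}

A normed space $(\R^n,\|\cdot\|)$ embeds isometrically in $L_1$ if and only if
it has a L\'evy representation
\begin{equation}\label{levy}
\|x\|=\int_{S^{n-1}}|(x,w)|\,dm(w)
\end{equation}
with a finite non-negative measure $m$ (see \cite{Bo}). The support of $m$ then
spans $\R^n$.

\begin{theorem}\label{thm1}
Let $(\R^n,\|\cdot\|)$ embed isometrically in $L_1$. Suppose that the vector
$Y$ with density proportional to $e^{-\|x\|}$ is isotropic. Then, for every
symmetric matrix $M$,
$$
\Var(MY,Y)\le5\tr M^2 .
$$
In particular, $\Var|Y|^2\le5n$. Equality holds in the last inequality if and
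only if $\|x\|=\sqrt2\sum_i|(x,e_i)|$ for some orthonormal basis
$e_1,\dots,e_n$.
\end{theorem}

\begin{proof}
At first we do not assume that $Y$ is isotropic, and we denote its covariance
matrix by $\Sigma$. By Lemma \ref{ridge}, the potentials
$$
V_\varepsilon(x)=\int_{S^{n-1}}\sqrt{(x,w)^2+\varepsilon^2}\;dm(w)
$$
are admissible. They converge uniformly to $\|x\|$ as $\varepsilon\to0$, so all
moments converge. For every symmetric orthogonal matrix $M_0$, Proposition
\ref{main} gives
\begin{equation}\label{limit}
\Var(M_0Y,Y)+\limsup_{\varepsilon\to0}\int R_\varepsilon\,d\nu_\varepsilon
\le5\tr\Sigma^2 .
\end{equation}

Now let $Y$ be isotropic. We change variables as in \cite{Le}. If $M$ is
invertible, write $M=TM_0T$ with $T=(M^2)^{1/4}$ and $M_0$ symmetric and
orthogonal. The vector $TY$ corresponds to the norm $\|T^{-1}x\|$, which also
embeds in $L_1$, and its covariance matrix is $T^2$. So \eqref{limit} gives
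$\Var(MY,Y)\le5\tr T^4=5\tr M^2$. The case of singular $M$ follows by
continuity.

If $\|x\|=\sqrt2\sum|(x,e_i)|$, the coordinates of $Y$ in the basis $(e_i)$ are
independent, with second moment $1$ and fourth moment $6$. So $\Var|Y|^2=5n$.

Conversely, suppose that $\Var|Y|^2=5n$. By \eqref{limit},
$\int R_\varepsilon\,d\nu_\varepsilon\to0$. Write $b=A^Tw$. The function
$|b|^{-2}$ is locally integrable in $\R^3$, so $\int|b|^{-2}dm(w)$ is a locally
integrable function of $A$. By \eqref{ridgeH} and dominated convergence, the
matrices $H_\varepsilon$ and their first derivatives converge, almost
everywhere and locally in $L_1$, to
\begin{equation}\label{Hlimit}
H_{ij}=\int\frac{w_iw_j}{|b|}\,dm(w),\qquad
\p_{k\alpha}H_{ij}=-\int\frac{w_iw_jw_k\,b_\alpha}{|b|^3}\,dm(w).
\end{equation}
In particular, $H\in W^{1,1}_{\rm loc}$. By \eqref{ridgeH} and \eqref{fiber},
the densities of $\nu_\varepsilon$ converge almost everywhere to a positive
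function. Fatou's lemma now shows that, almost everywhere, $H$ commutes with
all the matrices $\p_{k\alpha}H$.

We claim that, almost everywhere, each $\p_{k\alpha}H$ acts as a scalar on
every eigenspace of $H$. After a change on a null set, $H$ is locally
absolutely continuous on almost every line parallel to the $a_{k\alpha}$-axis.
So are its ordered eigenvalues $h_1\le\dots\le h_n$. Consider a point $t$ of
such a line at which all these functions are differentiable and $H'(t)$
commutes with $H(t)$. The eigenvalues of $H(t+s)$ differ by $o(s)$ from those
of $H(t)+sH'(t)$. Hence the eigenvalues of $H'(t)$ on an eigenspace of $H(t)$
are the corresponding derivatives $h_i'(t)$. If $h_i(t)=h_j(t)$ and $i<j$, then
$h_j-h_i$ has a minimum at $t$, so $h_i'(t)=h_j'(t)$. This proves the claim.

If $w,w'$ are linearly independent, then so are $A^Tw,A^Tw'$ for almost every
$A$. By Fubini's theorem we can therefore fix $A$ with three properties:
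$\int|b|^{-2}dm<\infty$; the claim holds at $A$; and $A^Tw,A^Tw'$ are linearly
independent for $m\otimes m$-almost every pair with $w'\ne\pm w$.

Use an orthonormal eigenbasis of $H(A)$ as coordinates in $\R^n$. By the claim,
all the matrices $\p_{k\alpha}H(A)$ are diagonal. By the symmetry in
\eqref{Hlimit}, $\p_{k\alpha}H_{ij}(A)=0$ unless $i=j=k$. Multiply the second
formula in \eqref{Hlimit} by $a_{k\beta}$ and sum over $k$. For each fixed $i$
we get
$$
\int\frac{w_i^2\,b_\alpha b_\beta}{|b|^3}\,dm(w)
=-a_{i\beta}\,\p_{i\alpha}H_{ii}(A)\qquad\text{(no summation).}
$$
The $3\times3$ matrix on the right has rank at most one. So the vectors $A^Tw$
lie on one line through the origin for $m$-almost all $w$ with $w_i\ne0$. By
the choice of $A$, the restriction of $m$ to $\{w_i\ne0\}$ is concentrated on
one pair of opposite points. These $n$ sets cover the sphere. Hence
\eqref{levy} becomes $\|x\|=\sum_{i=1}^n|(x,f_i)|$ for some basis
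$f_1,\dots,f_n$. The variables $(Y,f_i)$ are then independent with variance
$2$, and isotropy gives $(f_i,f_j)=2\delta_{ij}$.
\end{proof}

\begin{theorem}\label{thm2}
Let $K\subset\R^n$ be the unit ball of a space which embeds isometrically in
$L_1$. Suppose that the vector $X$ distributed uniformly on $K$ is isotropic.
Then, for every symmetric matrix $M$,
$$
\E(MX,X)^2\le\frac{(n+1)(n+2)}{(n+3)(n+4)}\big((\tr M)^2+5\tr M^2\big).
$$
In particular, \eqref{cross} holds. Equality holds in \eqref{cross} if and only
if $K$ is a regular cross-polytope.
\end{theorem}

\begin{proof}
Let $\zeta$ be independent of $X$, with density $s^ne^{-s}/n!$ on $(0,\infty)$.
The density of $\zeta X$ is proportional to
$\int_{\|x\|}^\infty e^{-s}ds=e^{-\|x\|}$, and
$\E\zeta^k=(n+1)\cdots(n+k)$. So Theorem \ref{thm1} applies to
$Y=\zeta X/\sqrt{(n+1)(n+2)}$, and
$$
\E(MX,X)^2=\frac{(n+1)(n+2)}{(n+3)(n+4)}\big((\tr M)^2+\Var(MY,Y)\big).
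$$
This gives the first inequality. Take $M=I$ and subtract $n^2$ to get
\eqref{cross}. The case of equality is that of Theorem \ref{thm1}.
\end{proof}

\begin{remarks}
1. All normed planes embed isometrically in $L_1$. So Theorem \ref{thm2} solves
the problem for all symmetric convex bodies when $n=2$: we have
$\Var|X|^2\le8/5$, with equality only for the square.

2. For the cross-polytope, the inequalities for $M$ in Theorems \ref{thm1} and
\ref{thm2} become equalities whenever the vertices are eigenvectors of $M$.
Thus they are sharp for each individual $M$.

3. Proposition \ref{lift} holds for every regular potential. The obstacle to
treating all norms is the condition $S\le0$, which we derived from the
positivity of the measure in \eqref{levy}. We have no substitute for it when
this measure changes sign.
\end{remarks}

The homogeneity of the norm was not used in Section 3, so the constant $5$
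holds for a wider class of measures.

\begin{theorem}\label{thm3}
Let $w_1,\dots,w_N$ be unit vectors which span $\R^n$. Let
$v_1,\dots,v_N:\R\to\R$ be even, convex and non-constant, with concave
derivatives on $(0,\infty)$. Let $Y$ have density proportional to
$\exp\big(-\sum_jv_j((x,w_j))\big)$. Then every isotropic linear image $Y'$ of
$Y$ satisfies $\Var(MY',Y')\le5\tr M^2$ for all symmetric $M$.
\end{theorem}

\begin{proof}
The class is preserved by invertible linear maps, so we may assume that $Y$ is
isotropic. Then $Y'=PY$ with $PP^T=I$, and
$\tr\big((P^TMP)^2\big)=\tr M^2$. So it suffices to consider $Y'=Y$.

The measure $v_j''$ is a non-negative mixture of a point mass at zero,
indicators of symmetric intervals, and a constant. Hence the convolution of
$v_j$ with a centered Gaussian density satisfies the conditions of Lemma
\ref{ridge}. These convolutions are not smaller than $v_j$, and they converge
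to $v_j$ as the variance tends to zero. So all moments converge by dominated
convergence. We get \eqref{limit} from Proposition \ref{main}, and the change
of variables used in Theorem \ref{thm1} completes the proof.
\end{proof}

\end{document}
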